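\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{mt*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand\g{{\mathfrak g}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fd{{\mathfrak d}}
\newcommand\fe{{\mathfrak e}}
\newcommand\ff{{\mathfrak f}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fr{{\mathfrak r}}
\newcommand\fs{{\mathfrak s}}
\newcommand\ft{{\mathfrak t}}
\newcommand\R{{\mathbb R}}
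\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\su{{\mathfrak{su}(2)}}
\newcommand\slR{{\mathfrak{sl}(2,\R)}}
\newcommand\slC{{\mathfrak{sl}(2,\C)}}
\newcommand\aff{{\mathfrak{aff}(\R)}}
\newcommand\e{{\varepsilon}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Span}{Span}

\begin{document}
\title{Sasakian Lie algebras of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Sasakian Lie algebras of every dimension, up to isomorphism of Sasakian structures, in terms of normal $j$-algebras. No assumption is made on the center, on solvability or on unimodularity. There are five families. The Levi factor is $0$, $\su$, $\slR$ or $\slC$, and the last case first occurs in dimension $11$, on the Poincar\'e algebra extended by the dilations. As applications we list the $7$-dimensional Sasakian Lie algebras and determine the $\alpha$-Einstein and the $\Phi$-symmetric structures in all dimensions.
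\end{abstract}

\maketitle

\section{Introduction}

Sasakian manifolds are the odd-dimensional Riemannian manifolds whose metric cone is K\"ahler. A left-invariant Sasakian structure on a Lie group is determined by its value at the identity, and this leads to the notion of a Sasakian Lie algebra.

In dimension $3$ these algebras are $\su$, $\slR$, $\aff\times\R$ and the Heisenberg algebra $\fh_3$ (see \cite{Perrone,AFV}). Dimension $5$ was settled by Andrada, Fino and Vezzoni \cite{AFV}. They proved that a $5$-dimensional Sasakian Lie algebra is either a solvable central extension of a K\"ahler Lie algebra, or one of $\slR\times\aff$, $\su\times\aff$ and a solvable algebra $\g_0\cong\R^2\ltimes\fh_3$.

In higher dimensions, classifications are known under additional hypotheses. The nilpotent case is in \cite{AFV}. The unimodular case is due to Alekseevsky, Hasegawa and Kamishima \cite{AHK} and to Cort\'es and Hasegawa \cite{CH}. For trivial center, Andrada, Chiossi and N\'u\~nez Sullca \cite{ACN} described the algebras whose Reeb vector $\xi$ satisfies $\dim{\rm Im}\,\ad_\xi=2$. Normal $j$-algebras and their modifications were used in \cite{ACN,AN} to study the curvature of that class.

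In this paper we remove all such hypotheses. A normal $j$-algebra is a completely solvable K\"ahler Lie algebra with exact K\"ahler form. A modification $\fk_\psi$ of a K\"ahler Lie algebra $\fk$ is obtained by twisting the bracket with commuting unitary derivations. The special roots appearing below are defined by conditions on root multiplicities alone (Definition \ref{special}).

\begin{mt*}
Let $\g$ be a Sasakian Lie algebra of any dimension.
\begin{itemize}
\item If $\g$ has non-trivial center, then it is solvable, and it is
\begin{itemize}
\item[(I)] the central extension, by the K\"ahler form, of a modification $\fk_\psi$ of a completely solvable K\"ahler Lie algebra $\fk$.
\end{itemize}
\item If $\g$ has trivial center, then there are a normal $j$-algebra $\fs$ and a modification $\fs_\psi$ such that $\g$ is one of the following:
\begin{itemize}
\item[(II)] $\R\ltimes\fs_\psi$, where $\R$ acts by a non-zero unitary derivation;
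\item[(III)] $\su\ltimes\fs_\psi$, where $\su$ acts by unitary derivations;
\item[(IV)] $\slR\ltimes\fr_\psi$, where $\fr\subset\fs$ is the ideal of codimension $2$ defined by a special root of real type;
\item[(V)] $\slC\ltimes\fr_\psi$, where $\fr\subset\fs$ is the ideal of codimension $3$ defined by a special root of complex type.
\end{itemize}
\end{itemize}
More precisely, $\g$ is isomorphic, with its Sasakian structure, to one of the models of \S\ref{models}. Every model is Sasakian, and two models are isomorphic as Sasakian Lie algebras if and only if they have the same type and equivalent data.
\end{mt*}

Types II, III and IV account for the three algebras with trivial center in \cite{AFV}. Type V occurs exactly in the odd dimensions $\geq 11$ (Corollary \ref{levicor}), and it does not seem to have been noticed before. Its smallest member is
$$
(\R\oplus\mathfrak{so}(1,3))\ltimes\R^{1,3}.
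$$
Normal $j$-algebras cannot be eliminated from the statement, since each of them occurs as an invariant of a Sasakian Lie algebra, for instance of $\su\times\fs$. We also stress that the last assertion concerns Sasakian structures: inequivalent data may give different structures on the same Lie algebra.

In dimension $7$ the Main Theorem becomes an explicit list (Theorems \ref{seventrivial} and \ref{sevencenter}). We also find all the $\alpha$-Einstein structures (Theorem \ref{einstein}). In particular, a Sasakian Lie algebra with trivial center and dimension at least $5$ admits one if and only if it contains no copy of $\su$.

The proof relies on the theorem of Dorfmeister and Nakajima on homogeneous K\"ahler manifolds \cite{DN} and on Dorfmeister's description of solvable K\"ahler Lie algebras \cite{Do}. For solvable $\g$ the classification follows rather quickly from \cite{AFV,Do}. Most of the work concerns the non-solvable case.

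\section{Preliminaries}

\subsection{Sasakian structures}
We follow the conventions of \cite{AFV}. A Sasakian structure on a real Lie algebra $\g$ of dimension $2n+1$ consists of $\Phi\in{\rm End}(\g)$, $\alpha\in\g^*$, $\xi\in\g$ and an inner product $g$ with
\begin{gather*}
\alpha(\xi)=1,\quad \Phi^2=-{\rm Id}+\xi\otimes\alpha,\quad g(\Phi X,\Phi Y)=g(X,Y)-\alpha(X)\alpha(Y),\\
{\rm d}\alpha(X,Y)=2g(X,\Phi Y),\quad N_\Phi=-{\rm d}\alpha\otimes\xi,
\end{gather*}
where $N_\Phi$ is the Nijenhuis tensor. By \cite[\S3]{AFV}, the center of $\g$ is $0$ or $\R\xi$, and $\ad_\xi$ is skew-symmetric and commutes with $\Phi$. In particular, $\xi$ is central as soon as $\ad_\xi$ is nilpotent.

We put $\sigma(X,Y)=\alpha([X,Y])$. On $\g/\R\xi$ the tensor $\Phi$ induces a complex structure $J$, and $\langle X,Y\rangle=\sigma(X,JY)$ is an inner product. In the complexification $\g_\C$ we put
$$
\fp=\C\xi\oplus\{X+i\Phi X: X\in\ker\alpha\},\qquad h(W,W')=i\,\alpha([W,\overline{W'}]).
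$$

\begin{lemma}\label{pol}
Sasakian structures on $\g$ correspond bijectively to triples $(\alpha,\xi,\fp)$, with $\alpha\in\g^*$, $\xi\in\g$ and $\alpha(\xi)=1$, such that $\fp\subset\g_\C$ is a complex subalgebra of dimension $n+1$ containing $\xi$, $\alpha([\fp,\fp])=0$, and $h$ is positive definite on $\fp/\C\xi$.
\end{lemma}

\begin{proof}
Given a triple, $h$ vanishes on $\fp\cap\bar\fp$. Hence $\fp\cap\bar\fp=\C\xi$, $\fp+\bar\fp=\g_\C$ and $\alpha([\xi,\g])=0$. Let $\Phi$ be the real operator with $\Phi\xi=0$ which equals $-i$ on $\fp\cap\ker\alpha$. With $g=\frac12\sigma(\cdot,\Phi\cdot)+\alpha\otimes\alpha$, the first four conditions hold. In their presence, the last one says that the $(-i)$-eigenspace of $\Phi$ is an $\ad_\xi$-invariant subalgebra, that is, $[\fp,\fp]\subset\fp\cap\ker\alpha$. This proves both directions.
\end{proof}

\subsection{K\"ahler Lie algebras}
A K\"ahler Lie algebra $(\fk,J,\sigma)$ has a closed $2$-form $\sigma$ and a complex structure $J$ such that $\langle X,Y\rangle=\sigma(X,JY)$ is an inner product and $\fk^{0,1}=\{X+iJX:X\in\fk\}$ is a subalgebra. It is \emph{exact} if $\sigma(X,Y)=\nu([X,Y])$ for some $\nu\in\fk^*$, called a primitive. It is a \emph{normal $j$-algebra} if it is exact and completely solvable. We write $\Der_u(\fk)$ for the \emph{unitary} derivations, that is, the skew-symmetric ones which commute with $J$.

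If $\g$ is Sasakian and $\ff\not\ni\xi$ is a subalgebra with $J$-invariant image in $\g/\R\xi$, then $\ff$ is exact K\"ahler, with $\ff^{0,1}=\fp\cap\ff_\C$. We call $\ff$ a \emph{K\"ahler subalgebra} of $\g$.

A \emph{modification} of $\fk$ is a linear map $\psi\colon\fk\to\Der_u(\fk)$ with commuting values which vanishes on $[\fk,\fk]+\psi(\fk)\fk$. The bracket
$$
[X,Y]_\psi=[X,Y]+\psi(X)Y-\psi(Y)X,
$$
with the same $J$ and $\sigma$, defines a K\"ahler Lie algebra $\fk_\psi$. The simply connected groups of $\fk$ and $\fk_\psi$ are holomorphically isometric.

\begin{theorem}[\cite{Do,VG}]\label{dorf}
Every solvable K\"ahler Lie algebra has the form $\fk_\psi$ with $\fk$ completely solvable. Every completely solvable K\"ahler Lie algebra is an orthogonal semidirect product $\fs\ltimes V$ of a normal $j$-algebra and a $J$-invariant abelian ideal.
\end{theorem}

Recall that a real endomorphism is uniquely a sum of two commuting operators, one with real eigenvalues and one semisimple with imaginary eigenvalues. We call them its real and imaginary parts. Both are polynomials in it without constant term.

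\begin{lemma}\label{unique}
If $\ff=\fk_\psi$ with $\fk$ completely solvable, then $\psi$ and the bracket of $\fk$ are determined by the K\"ahler Lie algebra $\ff$.
\end{lemma}

\begin{proof}
Let $\fk_0=(\psi(\fk)\fk)^\perp$, the common kernel of $\psi(\fk)$. For $X\in\fk_0$ we have $\ad^\ff_X=\ad^\fk_X+\psi(X)$, and the summands commute. So $\psi(X)$ is the imaginary part of $\ad^\ff_X$, and its image lies in $[\ff,\ff]$. Since $\psi(\fk_0)=\psi(\fk)$, we get $[\ff,\ff]=[\fk,\fk]+\psi(\fk)\fk$. Thus $\psi$ is zero on $[\ff,\ff]$, and it is determined on $[\ff,\ff]^\perp\subset\fk_0$.
\end{proof}

\subsection{Normal $j$-algebras}\label{nja}
We use the structure theorem of Piatetski-Shapiro \cite[Chapter 2]{PS} (see also \cite{DA}; our $J$ is the opposite of the usual $j$). If $\fs$ is a normal $j$-algebra, then $\fa=[\fs,\fs]^\perp$ is abelian, and there is an orthogonal decomposition $\fs=\fa\oplus\bigoplus_\gamma\fs_\gamma$ into root spaces of $\fa$. There is a basis $A_1,\dots,A_r$ of $\fa$, with dual basis $\e_1,\dots,\e_r$, such that every root has one of the forms
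$$
\e_k,\qquad \tfrac12\e_k,\qquad \tfrac12(\e_l\pm\e_k)\quad(k<l).
$$
Moreover $\fs_{\e_k}$ is spanned by $E_k=JA_k$, and $J$ preserves $\fs_{\e_k/2}$ and interchanges the spaces $\fs_{(\e_l\pm\e_k)/2}$. Put $A=\sum A_k$ and $E=\sum E_k$, and let $\fs=\fs(0)\oplus\fs(\frac12)\oplus\fs(1)$ be the eigenspace decomposition of $\ad_A$. For $T\in\fs(0)$ and $U,U'\in\fs(\frac12)$, integrability gives
\begin{equation}\label{Jid}
JT=[T,E],\qquad [T,JU]=J[T,U],\qquad [JU,JU']=[U,U'].
\end{equation}

Let $\lambda$ be the primitive which vanishes on $\fa$. By orthogonality, it vanishes on all root spaces except the $\fs_{\e_k}$, and $c_k=\lambda(E_k)$ is positive. Hence
\begin{equation}\label{XJX}
[X,JX]=\frac{|X|^2}{c_l}E_l\qquad\text{for $X$ in $\fs_{\e_l/2}$ or in $\fs_{(\e_l\pm\e_k)/2}$, $k<l$.}
\end{equation}
Unitary automorphisms preserve $\fa$ and permute the roots. Therefore a unitary derivation kills all $A_k$ and $E_k$ and preserves every root space. It follows that a modification of $\fs$ is just a linear map $\psi\colon\fa\to\Der_u(\fs)$ with commuting values, extended by zero on $[\fs,\fs]$. We extend elements of $\fa^*$ by zero in the same way.

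The numbers $c_k$ can be replaced by arbitrary positive numbers without changing the bracket, $J$ or $\Der_u(\fs)$. Indeed, changing $c_l$ only rescales the metric on the span of $A_l$, $E_l$ and the spaces in \eqref{XJX}.

\begin{cor}\label{exact}
A solvable exact K\"ahler Lie algebra $\ff$ is, in a unique way, a modification $\fs_\psi$ of a normal $j$-algebra. We have $[\ff,\ff]=[\fs,\fs]$, the primitives of $\ff$ are the forms $\lambda+\mu$ with $\mu\in\fa^*$, and $\Der_u(\ff)$ is the centralizer of $\psi(\fa)$ in $\Der_u(\fs)$. Every ideal of $\ff$ is the sum of its intersections with $\fa$ and the $\fs_\gamma$.
\end{cor}

\begin{proof}
Write $\ff=\fk_\psi$ as in Theorem \ref{dorf}. Averaging a primitive of $\ff$ over the compact closure of $\exp\psi(\fk)$ gives a primitive of $\fk$, so $\fk$ is a normal $j$-algebra $\fs$ (compare \cite{ACN}). The other claims follow from Lemma \ref{unique} and its proof. For the last one, note that an ideal is invariant under the real parts $\ad^\fs_X$ of the operators $\ad^\ff_X$, $X\in\fa$.
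\end{proof}

\subsection{Further known results}
We shall also need the following four theorems.

\begin{theorem}[\cite{DN}]\label{DN}
A homogeneous K\"ahler manifold is a holomorphic fiber bundle over a homogeneous bounded domain. The fiber, with the induced metric, is the product of a flat homogeneous K\"ahler manifold and a compact simply connected homogeneous K\"ahler manifold.
\end{theorem}

\begin{theorem}[\cite{Ka,PS}]\label{Kan}
A homogeneous bounded domain is contractible. The identity component of its group of biholomorphisms has trivial center, and its maximal compact subgroups are the isotropy groups.
\end{theorem}

\begin{theorem}[\cite{AHK,CH}]\label{unimod}
A unimodular Sasakian Lie algebra is solvable or isomorphic to $\su$ or $\slR$.
\end{theorem}

\begin{theorem}[\cite{Mo}]\label{Mostow}
A completely reducible group of automorphisms of a real or complex Lie algebra preserves some Levi factor.
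\end{theorem}

\section{Five families of Sasakian Lie algebras}

\subsection{Special roots}
We first show that certain normal $j$-algebras can be enlarged by adding the negative of a root. The construction is in the spirit of Vinberg's description of the automorphisms of a homogeneous cone \cite{Vi}.

\begin{definition}\label{special}
A root $\beta$ of a normal $j$-algebra $\fs$ is \emph{special} in the following two cases.
\begin{itemize}
\item \emph{Real type}: $\beta=\e_k$, and none of $\frac12\e_k$, $\frac12(\e_k-\e_j)$ with $j<k$ is a root. We put $H=2A_k$ and $\fl=\slR$.
\item \emph{Complex type}: $\beta=\frac12(\e_l-\e_k)$, $\dim\fs_\beta=2$, and $\dim\fs_{\tau\gamma}=\dim\fs_\gamma$ for every root $\gamma\neq\beta$. Here $\tau$ is the linear map which interchanges $\e_k$ and $\e_l$ and fixes the other $\e_j$. We put $H=2(A_l-A_k)$ and $\fl=\slC$, regarded as a real Lie algebra.
\end{itemize}
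In both cases we set $\fb=\R H\oplus\fs_\beta$ and $\fr=\ker\beta\oplus\bigoplus_{\gamma\neq\beta}\fs_\gamma$, where $\ker\beta\subset\fa$.
\end{definition}

A special root is not a sum of two roots. This is clear for the real type. For the complex type the summands would be $\gamma=\frac12(\e_l-\e_j)$ and $\gamma'=\frac12(\e_j-\e_k)$, and then $\tau\gamma=-\gamma'$ would be a root. Hence $\fr$ is an ideal and $\fs=\fb\ltimes\fr$.

Let $\Herm(2)$ be the space of Hermitian $2\times2$ matrices, on which $\slC$ acts by $X\cdot Y=XY+YX^*$.

\begin{prop}\label{extension}
Let $\beta$ be a special root. One can identify $\fb$ with the upper triangular matrices with real diagonal in $\fl$, so that $H=\diag(1,-1)$ and the action of $\fb$ on $\fr$ extends to a representation of $\fl$. Such an extension is unique up to an isomorphism of $\fl$ which is the identity on $\fb$.

For the complex type, the identification can be chosen to induce either orientation of $\fs_\beta$, and so that $\R E_l\oplus J\fs_\beta\oplus\R E_k\cong\Herm(2)$, with $E_l=\diag(1,0)$ and $E_k=\diag(0,1)$. The other $E_j$ and $\ker\beta$ are killed by $\fl$.
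\end{prop}

\begin{proof}
For the real type, $\ad_H$ has eigenvalues among $0,\pm1$ on $\fr$. The eigenspaces $\fr_{\pm1}$ are $\bigoplus_{j>k}\fs_{(\e_j\pm\e_k)/2}$. The operator $\ad_{E_k}$ kills $\fr_0\oplus\fr_1$, and by \eqref{Jid} it equals $-J\colon\fr_{-1}\to\fr_1$. So $\fr$ is the restriction to $\fb$ of a sum of trivial and standard $\slR$-modules.

For the complex type, choose a conformal linear map $z\mapsto T_z$ from $\C$ to $\fs_\beta$ with $|T_1|^2=2c_l$, and identify $T_z$ with $\left(\begin{smallmatrix}0&z\\0&0\end{smallmatrix}\right)$. Then
$$
[T_z,E_k]=JT_z,\qquad [T_z,JT_w]=2\,{\rm Re}(z\bar w)E_l,\qquad [T_z,E_l]=0.
$$
This is the action on $\Herm(2)$, with $JT_z=\left(\begin{smallmatrix}0&z\\\bar z&0\end{smallmatrix}\right)$. On $\ker\beta$, and on the root spaces involving neither $\e_k$ nor $\e_l$, the algebra $\fb$ acts trivially, and we let $\fl$ act trivially. The remaining roots of $\fr$ come in pairs $\gamma$, $\tau\gamma=\gamma+\beta$ with $\gamma(H)=-1$. We claim that there is $\kappa_\gamma>0$ with
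\begin{equation}\label{norm}
|[T,X]|^2=\kappa_\gamma|T|^2|X|^2\qquad(T\in\fs_\beta,\ X\in\fs_\gamma).
\end{equation}
There are three cases. The first is a classical identity, valid whether or not $\beta$ is special.

(a) Let $\gamma=\frac12\e_k$, or $\gamma=\frac12(\e_k\pm\e_j)$ with $j<k$. By \eqref{Jid} and $[T,E_j]=0$ we have $[T,JX]=J[T,X]$. Also $\ad_T^2$ kills $X$ and $JX$. Apply $\lambda\circ\ad_T^2$ to $[X,JX]=c_k^{-1}|X|^2E_k$. This gives $2|[T,X]|^2=c_k^{-1}|T|^2|X|^2$.

(b) Let $\gamma=\frac12(\e_j-\e_l)$ with $j>l$. This is case (a) with the roles of $T$ and $X$ interchanged.

(c) Let $\gamma=\frac12(\e_j+\e_k)$ with $j>k$, $j\neq l$. Then $\frac12(\e_j-\e_k)$ is a root, and so is its image $\gamma'=\frac12(\e_j-\e_l)$ under $\tau$. For $Y\in\fs_{\gamma'}$ we have $[X,Y]=0$, and therefore $\sigma([T,X],Y)=-\sigma(X,[T,Y])$. Thus, up to sign and the isometry $J$, the map $\ad_T|_{\fs_\gamma}$ is the transpose of $\ad_T\colon\fs_{\gamma'}\to\fs_{\tau\gamma'}$. By (b), the latter is a similarity of ratio $\sqrt{\kappa_{\gamma'}}\,|T|$ between spaces of equal dimension. This proves \eqref{norm}.

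By \eqref{norm} and the equality of dimensions, $\ad_{T_1}\colon\fs_\gamma\to\fs_{\gamma+\beta}$ is bijective. The operator $I_\gamma=\ad_{T_1}^{-1}\ad_{T_i}$ on $\fs_\gamma$ satisfies $|(x+yI_\gamma)X|^2=(x^2+y^2)|X|^2$ for $x,y\in\R$. It is therefore orthogonal and skew-symmetric, so it is a complex structure. With this structure, $\fs_{\gamma+\beta}\oplus\fs_\gamma$ is the restriction to $\fb$ of the $\slC$-module $\C^2\otimes_\C\fs_\gamma$. This proves existence.

For uniqueness, complete $H$ and a non-zero $T\in\fs_\beta$ to an $\mathfrak{sl}_2$-triple $(H,T,F_T)$ in $\fl$. In a finite-dimensional representation, the action of $F_T$ is determined by those of $H$ and $T$. This settles the real type. For the complex type $\fl$ acts faithfully, so it is the subalgebra of $\mathfrak{gl}(\fr)$ generated by all the operators $T$ and $F_T$.
\end{proof}

The same triples show that
\begin{equation}\label{hw}
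\text{in a finite-dimensional $\fl$-module, a vector killed by $\fb$ is killed by $\fl$.}
\end{equation}
Call a modification $\psi$ of $\fs$ \emph{adapted} to $\beta$ if $\psi(H)=0$ and $\psi(\fa)\fs_\beta=0$. In this case $\fs_\psi=\fb\ltimes\fr_\psi$, where $\fr_\psi$ is $\fr$ with the modified bracket and $\fb$ acts as before. By \eqref{hw}, applied to this bracket in ${\rm Hom}(\Lambda^2\fr,\fr)$, the algebra $\fl$ acts on $\fr_\psi$ by derivations. We obtain a Lie algebra
$$
\fl\ltimes\fr_\psi\supset\fs_\psi.
$$
We write $T=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $F=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, taking $T=E_k$ for the real type. For the complex type we denote by $I$ the complex structure of $\fl$, which is fixed by an orientation of $\fs_\beta$. We put $X^\pm=\frac12(X\mp iIX)$, so that $\fl_\C=\fl^+\oplus\fl^-$ is a sum of two ideals.

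\subsection{The models}\label{models}
In each case we give the data, the Lie algebra and the triple $(\alpha,\xi,\fp)$. In types II--V, $\fs$ is a normal $j$-algebra and $\psi$ is a modification of $\fs$.

\medskip\noindent
{\bf Type I.} The data are a completely solvable K\"ahler Lie algebra $\fk$ and a modification $\psi$. We set $\g=\fk\oplus\R\xi$, with $\xi$ central and bracket $[X,Y]_\psi+\sigma(X,Y)\xi$ for $X,Y\in\fk$. Here $\ker\alpha=\fk$ and $\fp=\C\xi\oplus\fk^{0,1}$.

\medskip\noindent
{\bf Type II.} The data are $(\fs,\psi,\delta)$, where $0\neq\delta\in\Der_u(\fs)$ commutes with $\psi(\fa)$. We set
$$
\g=\R\xi\ltimes_\delta\fs_\psi,\qquad \alpha(\xi)=1,\quad\alpha|_\fs=\lambda,\qquad\fp=\C\xi\oplus\fs^{0,1}.
$$

\noindent
{\bf Type III.} The data are $(\fs,\psi,\rho,\mu,c)$, where $\rho\colon\su\to\Der_u(\fs)$ is a homomorphism whose image commutes with $\psi(\fa)$, $\mu\in\fa^*$ and $c>0$. We allow $\rho=0$ and $\fs=0$. Fix a basis of $\su$ with $[e_1,e_2]=e_3$ and cyclic permutations. We set
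\begin{gather*}
\g=\su\ltimes_\rho\fs_\psi,\qquad \alpha=c\,e^3+\lambda+\mu,\qquad \xi=e_3/c,\\
\fp=\C\xi\oplus\C(e_1+ie_2)\oplus\fs^{0,1}.
\end{gather*}

\noindent
{\bf Type IV.} The data are $(\fs,\beta,\psi,\mu)$, where $\beta=\e_k$ is special of real type, $\psi$ is adapted, and $\mu\in\fa^*$ satisfies $\mu(H)=0$. We set
\begin{gather*}
\g=\slR\ltimes\fr_\psi,\qquad\alpha|_\fs=\lambda+\mu,\quad\alpha(F)=-c_k,\\
\xi=\frac{T-F}{2c_k},\qquad\fp=\C\xi\oplus\fs^{0,1}.
\end{gather*}

\noindent
{\bf Type V.} The data are $(\fs,\beta,\psi,\mu)$ and an orientation of $\fs_\beta$. Here $\beta=\frac12(\e_l-\e_k)$ is special of complex type, $\psi$ is adapted, $\mu\in\fa^*$ satisfies $\mu(H)=0$, and
$$
c_l>c_k.
$$
We set
\begin{gather*}
\g=\slC\ltimes\fr_\psi,\qquad\alpha|_\fs=\lambda+\mu,\\
\alpha(IH)=2(c_l-c_k),\qquad\alpha(F)=\alpha(IF)=0,\\
\xi=\frac{IH}{2(c_l-c_k)},\qquad\fp=\C\xi\oplus\fs^{0,1}\oplus\C\big(F^++i[F^+,E]\big).
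\end{gather*}

Two sets of data of the same type are \emph{equivalent} if some isomorphism of K\"ahler Lie algebras $\fk\to\fk'$, or $\fs\to\fs'$, carries one to the other. In type III we also require $c=c'$. Equivalent data give isomorphic models.

\begin{prop}\label{existence}
All the models are Sasakian Lie algebras. Those of types {\rm II--V} have trivial center.
\end{prop}

\begin{proof}
In types II--V the vector $\xi$ is not central, so it suffices to check the conditions of Lemma \ref{pol}. For types I, II and III they are immediate, since $\lambda+\mu$ vanishes on the image of any unitary derivation.

In type IV we have $\fs^{0,1}=\C(\frac12H+iT)\oplus\fr^{0,1}$. The bracket
$$
[T-F,\tfrac12H+iT]=iH-T-F=2i(\tfrac12H+iT)+(T-F)
$$
lies in $\fp\cap\ker\alpha$. The operator $\ad_{T-F}$ is zero on $\fr_0$ and equals $-J$ on $\fr_{-1}\oplus\fr_1$, where $\alpha$ vanishes. Hence $[\fp,\fp]\subset\fp\cap\ker\alpha$. The form $h$ is positive on $\fs^{0,1}$ because $\fs_\psi$ is K\"ahler.

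Consider type V. The root decomposition of $\fs$ extends to a grading of the Lie algebra $\g$, in which $IH$ has weight $0$ and $F,IF$ have weight $-\beta$. The form $\alpha$ vanishes in all weights other than $0$ and the $\e_j$. Put $\g(0)=\fl+\fs(0)$. By \eqref{Jid} and \eqref{hw}, its action on $\fs(\frac12)$ commutes with $J$. The automorphism $\theta=\exp(-i\ad_E)$ of $\g_\C$ fixes $\fs(\frac12)$ pointwise and sends $X\in\g(0)_\C$ to $X+i[X,E]$. Therefore $\fp=\theta\fp'$, where
$$
\fp'=\fl^+\oplus\C H^-\oplus\C T^-\oplus(\fr\cap\fs(0))_\C\oplus\fs(\tfrac12)^{0,1}.
$$
This is a subalgebra, since $\fs(\frac12)^{0,1}$ is abelian by \eqref{Jid}.

On $\Herm(2)_\C$ we have $X^+\cdot Y=XY$ and $X^-\cdot Y=YX^*$. In particular $[H^+,E]=E_l-E_k$, and
\begin{equation}\label{Hplus}
\alpha(\theta H^+)=\tfrac12\big(\alpha(H)-i\alpha(IH)\big)+i(c_l-c_k),
\end{equation}
which is zero by our choice of $\alpha$. The form $\alpha\circ\theta$ vanishes on all vectors of non-zero weight in $\fp'$. The weight zero part of $[\fp',\fp']$ is $\C H^+$, because $\fa\oplus\R\xi$ is abelian and $\pm\beta$ are the only opposite non-zero weights. Hence $\alpha([\fp,\fp])=0$.

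It remains to prove positivity. For $X,Y\in\g(0)_\C$ we have
$$
h(\theta X,\theta Y)=i\alpha([X,\bar Y])+\alpha\big([X,[\bar Y,E]]+[\bar Y,[X,E]]\big).
$$
Comparing weights, we see that $\theta F^+$ and $\theta T^-$ are $h$-orthogonal to $\theta\fa$, to $\theta\fs_\gamma$ for every root $\gamma\neq\beta$ of $\fs(0)$, and to $\fs(\frac12)^{0,1}$. They are also orthogonal to $\theta T^+$, because the matrix products $FT^*$ and $T^*T^*$ vanish. These subspaces and $\theta T^+$ span a complement of $\theta T^-$ in $\fs^{0,1}$, on which $h$ is positive. Finally,
\begin{align*}
h(\theta F^+,\theta F^+)&=2\alpha(E_k)=2c_k,\\
h(\theta T^-,\theta T^-)&=2\alpha(E_l)=2c_l,\\
h(\theta F^+,\theta T^-)&=-i\alpha(H^+)+\alpha(E_k+E_l)=2c_k.
\end{align*}
The determinant of this Gram matrix is $4c_k(c_l-c_k)$. So $h$ is positive definite on $\fp/\C\xi$ if and only if $c_l>c_k$.
\end{proof}

\begin{ex}\label{weyl}
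Let $\fs=(\R A\oplus\fb)\ltimes\Herm(2)$, where $\fb\subset\slC$ is as above and $A$ acts as the identity. With $E$ the identity matrix and $JX=[X,E]$ for $X\in\R A\oplus\fb$, this is the normal $j$-algebra of the tube domain over the cone of positive Hermitian matrices. Its roots are $\e_1$, $\e_2$ and $\frac12(\e_2\pm\e_1)$, the last two with multiplicity $2$. So $\frac12(\e_2-\e_1)$ is special of complex type. Every choice of $c_2>c_1>0$ and $\mu(A)\in\R$ gives a Sasakian structure on the $11$-dimensional Lie algebra
$$
(\R A\oplus\slC)\ltimes\Herm(2)\cong(\R\oplus\mathfrak{so}(1,3))\ltimes\R^{1,3}.
$$
Replacing $\fs$ by $\fs\times\aff^m$ gives examples of type V in every dimension $11+2m$.
\end{ex}

\section{Classification of Sasakian Lie algebras}

Throughout this section $\g$ is a Sasakian Lie algebra of dimension $2n+1$, $\fr$ is its radical, and $\pi\colon\g\to\g/\fr$ is the projection.

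\subsection{The Levi factor}\label{seclevi}
Let $G$ be the simply connected group of $\g$ and let $K=\exp\R\xi$. The subgroup $K$ is closed, being the identity component of the stabilizer of $\alpha$. The pair $(J,\sigma)$ makes $M=G/K$ a simply connected homogeneous K\"ahler manifold.

Let $M\to D$ be the fibration of Theorem \ref{DN}, and let $P$ be the fiber through the origin. Since $D$ is contractible, $P$ is simply connected. So $P=\C^m\times N$, with $N$ compact and simply connected. Bounded holomorphic functions on $M$ are constant on the fibers and separate them. Hence $G$ permutes the fibers and acts on $D$ by biholomorphisms.

Let $\fq\ni\xi$ be the Lie algebra of the stabilizer of $P$. Since $\fq/\R\xi$ is the tangent space of $P$, it is $J$-invariant, and $\fq$ is Sasakian. The subspace $\fp_D=\fp+\fq_\C$ is the inverse image of the antiholomorphic tangent space of $D$, so
\begin{equation}\label{pD}
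[\fq,\fp_D]\subset\fp_D.
\end{equation}

\begin{lemma}\label{fiber}
Either $\fq\cong\su$ and $P=\C P^1$, or $\fq$ is solvable and $P=\C^m$. If $m>0$, then $\xi$ is central in $\g$.
\end{lemma}

\begin{proof}
The algebra $\fq$ maps to the algebra of Killing fields of $P$, which is the sum of a Euclidean motion algebra and a compact algebra. The kernel is an ideal contained in $\R\xi$, and it is central because $\alpha([\xi,\g])=0$. So all adjoint operators of $\fq$ have imaginary eigenvalues. Thus $\fq$ is unimodular and is not $\slR$. By Theorem \ref{unimod}, it is $\su$ or solvable. In the first case $P=\C P^1$. In the second, its image in the Killing fields of $N$ is abelian and transitive. Then $N$ is flat, and hence a point.

Let $\fq$ be solvable and $m>0$. If $\xi\notin[\fq,\fq]$, choose a hyperplane of $\fq$ containing $[\fq,\fq]$ but not $\xi$. It is a non-zero unimodular Lie algebra with an exact symplectic form. This is impossible, since a volume form on a unimodular Lie algebra is not exact. Hence $\xi\in[\fq,\fq]$. By Lie's theorem $\ad_\xi$ is nilpotent on $\g$, and so it is zero.
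\end{proof}

\begin{prop}\label{levi}
If $\g$ is not solvable, then it has trivial center, $\fq$ is $\R\xi$ or is isomorphic to $\su$, and $\fq$ is the fixed algebra of a Cartan involution of some Levi factor.
\end{prop}

\begin{proof}
Let $\fl\neq0$ be a Levi factor and $\fc\neq0$ the fixed algebra of a Cartan involution of $\fl$. By Theorem \ref{Kan}, the group generated by $\fl$ on $D$ is linear, and so has finite center. Therefore $\fc$ generates a compact group on $D$, and this group has a fixed point. After conjugating $\fl$ we may assume $\fc\subset\fq$.

Suppose that $\xi$ is central. Then $\fq$ is solvable and $P=\C^m$. Take $0\neq Z\in\fc$; the operator $\ad_Z$ is semisimple. For $X\in\fq$, let $X^\#$ be the induced Killing field on $P$, and let $f_X$ be the restriction to $P$ of the function $xK\mapsto\alpha(\Ad(x^{-1})X)$. If $\sigma_P$ is the K\"ahler form of $P$, then
$$
{\rm d}f_X=\sigma_P(X^\#,\cdot),\qquad Z^\#f_X=-f_{[Z,X]}.
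$$
So the $f_X$ form a space of polynomials of degree at most $2$, on which $Z^\#$ acts semisimply.

Choose the origin of $\C^m$ so that $Z^\#(z)=Bz+v$, with $B$ skew-symmetric and $Bv=0$. On polynomials of degree at most $2$, the fields $Bz$ and $v$ commute, the first is semisimple and the second is nilpotent. By the uniqueness of the Jordan decomposition, $v$ kills every $f_X$. The fields $X^\#$ span the tangent spaces of $P$, so $v=0$. Thus $Z^\#$ has a zero, and $Z$ is conjugate to a multiple of $\xi$. Then $Z$ is central, which contradicts $0\neq Z\in\fl$.

Hence the center is trivial, and Lemma \ref{fiber} gives $\fq=\R\xi$ or $\fq\cong\su$. In the first case clearly $\fc=\fq$. In the second, $\fl\cong\g/\fr$ contains a copy of $\su$, so $\dim\fc\geq3$ and again $\fc=\fq$.
\end{proof}

By the classification of real simple Lie algebras, a non-zero Levi factor is now one of $\slR$, $\su$, $\slC$ and $\mathfrak{sl}(3,\R)$. To go further we use the subalgebra $\fp$.

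\begin{lemma}\label{normalizer}
Let $\fh$ be a real or complex Lie algebra with trivial center. If $Z\in[\fh,\fh]$ normalizes a Levi factor $\fl$ and $\ad_Z$ is semisimple, then $Z\in\fl$.
\end{lemma}

\begin{proof}
Write $Z=Z_1+Z_2$, with $Z_1\in\fl$ and $Z_2$ in the radical. Then $[Z_2,\fl]=0$. So $Z_1$ is a semisimple element of $\fl$ commuting with $Z$, and $\ad_{Z_2}$ is semisimple. But $Z_2$ lies in both the radical and $[\fh,\fh]$, so $\ad_{Z_2}$ is nilpotent. Hence $Z_2=0$.
\end{proof}

\begin{prop}\label{codim}
If $\g$ is not solvable, then $\g/\fr$ is isomorphic to $\su$, $\slR$ or $\slC$, and $\pi(\fp)$ has codimension one in $(\g/\fr)_\C$.
\end{prop}

\begin{proof}
Identify $\g/\fr$ with a Levi factor $\fl\supset\fq$. Note that $\xi\in[\g,\g]$. Suppose that $\pi(\fp)=\fl_\C$. By Theorem \ref{Mostow}, $\fp$ has an $\ad_\xi$-invariant Levi factor, and this is also a Levi factor of $\g_\C$. It contains $\xi$ by Lemma \ref{normalizer}. Then $\xi\in[\fp,\fp]\subset\ker\alpha$, which is absurd. So $\pi(\fp)\neq\fl_\C$.

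We have $\pi(\fp)+\overline{\pi(\fp)}=\fl_\C$, which finishes the proof if $\dim\fl=3$. Otherwise $\fl$ is $\slC$ or $\mathfrak{sl}(3,\R)$, $\fq\cong\su$, and $\fl_\C/\fq_\C$ is an irreducible $\fq$-module. The space $\pi(\fp_D)$ strictly contains $\fq_\C$, so it equals $\fl_\C$ by \eqref{pD}. Since $\dim(\fp\cap\fq_\C)=2$, the subspace $\fp$ has codimension one in $\fp_D$. Hence $\pi(\fp)$ has codimension one.

By a classical theorem of Lie, a subalgebra of codimension one in a complex semisimple Lie algebra is the inverse image of a Borel subalgebra of a quotient $\slC$. This excludes $\mathfrak{sl}(3,\R)$.
\end{proof}

\subsection{Non-trivial center}

\begin{prop}\label{typeI}
If $\g$ has non-trivial center, then it is isomorphic to a model of type {\rm I}, whose data are unique up to equivalence.
\end{prop}

\begin{proof}
By \cite[\S3.1]{AFV}, $\g$ is the central extension of the K\"ahler Lie algebra $\g/\R\xi$ by $\sigma$. It is solvable by Proposition \ref{levi}. Now apply Theorem \ref{dorf} and Lemma \ref{unique}.
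\end{proof}

\subsection{Trivial center}
We treat each Levi factor in turn. In each case we construct a solvable K\"ahler subalgebra of $\g$ and apply Corollary \ref{exact} to it. The constructions are canonical up to the Sasakian automorphisms $\exp(t\ad_\xi)$, and when applied to a model they return its data. This proves the uniqueness statements below.

\begin{prop}\label{typeII}
If $\g$ is solvable with trivial center, then it is isomorphic to a model of type {\rm II}, whose data are unique up to equivalence.
\end{prop}

\begin{proof}
Since $\ad_\xi$ is not nilpotent, $\xi\notin[\g,\g]$. Let $\fa$ be the lift to $\ker\alpha$ of the orthogonal complement of the image of $[\g,\g]$ in $\g/\R\xi$. Then $\ff=\fa\oplus[\g,\g]$ is an ideal complementary to $\R\xi$. It is thus a K\"ahler subalgebra, $\ff=\fs_\psi$, and $\delta=\ad_\xi|_\ff$ is a non-zero unitary derivation. The image of $\delta$ lies in $[\ff,\ff]$, so $[\g,\g]=[\ff,\ff]=[\fs,\fs]$. Therefore $\fa=[\fs,\fs]^\perp$ and $\alpha|_\fs=\lambda$.
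\end{proof}

If $\dim\g/\fr=3$, then Proposition \ref{codim} gives $\dim_\C(\fp\cap\fr_\C)=n-1=\frac12\dim\fr$. So in the next two cases $\fr$ is a K\"ahler subalgebra. Consequently
$$
\fr^\perp=\{X\in\g:\alpha([X,\fr])=0\}
$$
is a complement of $\fr$. It contains $\xi$, is $J$-invariant modulo $\xi$, and is a subalgebra by the Jacobi identity. Thus $\fr^\perp$ is a Sasakian Levi factor.

\begin{prop}\label{typeIII}
If $\g/\fr\cong\su$, then $\g$ is isomorphic to a model of type {\rm III}, whose data are unique up to equivalence.
\end{prop}

\begin{proof}
Here $\fq$ is a Levi factor and $\dim\fp_D=n+2$. So $\fp_D\cap\fr_\C$ has dimension $n-1$ and equals $\fr^{0,1}$. By \eqref{pD}, $\fr^{0,1}$ is a $\fq_\C$-module. The restriction of $\alpha$ to it is killed by the Borel subalgebra $\fp\cap\fq_\C$, and hence by $\fq_\C$. Therefore $\fq=\fr^\perp$, and $\fq$ acts on $\fr$ by unitary derivations. Corollary \ref{exact} now provides $\fs$, $\psi$, $\rho$ and $\mu$.

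There is a standard basis of $\fq$, unique up to $\exp(t\ad_\xi)$, with $\alpha|_\fq=c\,e^3$ and $c>0$. Then $\xi=e_3/c$ and $\fp\cap\fq_\C=\Span\{e_3,e_1\pm ie_2\}$. The positivity of $h$ selects the plus sign.
\end{proof}

\begin{prop}\label{typeIV}
If $\g/\fr\cong\slR$, then $\g$ is isomorphic to a model of type {\rm IV}, whose data are unique up to equivalence.
\end{prop}

\begin{proof}
Let $\fl=\fr^\perp$. The element $\xi\in\fl$ is elliptic. So it lies in no $2$-dimensional subalgebra of $\fl$, and $\exp(\R\ad_\xi)$ permutes these subalgebras transitively. Let $\fb$ be one of them. Then $\ff=\fb\ltimes\fr$ is complementary to $\R\xi$, and $\ff=\fs_\psi$.

The ideal $\fr$ is compatible with the root decomposition, and so is its orthogonal complement $\fb$ in $\ff$. Thus $\fb$ is spanned by an element of $\fa$ and a root vector. Since $\fb$ is $J$-invariant, $\fb=\Span\{A_k,E_k\}$ for some $k$. Then $\fr=\ker\e_k\oplus\bigoplus_{\gamma\neq\e_k}\fs_\gamma$. As $E_k\notin\fr$, formula \eqref{XJX} shows that $\e_k$ is special.

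Complete $H=2A_k$ and $T=E_k$ to a standard basis $H,T,F$ of $\fl$. The operator $\ad_H$ has real eigenvalues, so $\psi(H)=0$ and $\psi$ is adapted. By the uniqueness in Proposition \ref{extension}, $\g$ is the Lie algebra $\fl\ltimes\fr_\psi$ of the model.

The semisimple element $\frac12H+iT\in\fp$ lies in exactly two Borel subalgebras of $\fl_\C$, namely $\fb_\C$ and $\Span\{T-F,\frac12H+iT\}$. Since $\xi\notin\fb$, the second one is $\fp\cap\fl_\C$, and $\xi\in\R(T-F)$. Finally, $\alpha([\xi,\fl])=0$ gives $\alpha(H)=0$ and $\alpha(F)=-\alpha(T)=-c_k$.
\end{proof}

\begin{prop}\label{typeV}
If $\g/\fr\cong\slC$, then $\g$ is isomorphic to a model of type {\rm V}, whose data are unique up to equivalence.
\end{prop}

\begin{proof}
\emph{The K\"ahler subalgebra.} Put $\fl=\g/\fr$. By Proposition \ref{codim}, there are a unique complex Lie algebra structure $I$ on $\fl$ and a unique Borel subalgebra $\tilde\fb$ of $(\fl,I)$ such that $\pi(\fp)=\fl^+\oplus\tilde\fb^-$. The element $\pi(\xi)$ is real and lies in $\pi(\fp)$, so it lies in $\tilde\fb$. It is non-zero and elliptic by Proposition \ref{levi}. Hence $\tilde\fb=\R\pi(\xi)\oplus\fb$, where $\fb$ is the ideal of elements with real eigenvalues.

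Put $\ff=\pi^{-1}(\fb)$ and $\tilde\ff=\R\xi\oplus\ff$. Then $\dim\tilde\ff=2n-1$ and $\dim_\C(\fp\cap\tilde\ff_\C)=n$. So $\ff$ is a K\"ahler subalgebra, and $\ff=\fs_\psi$. The derivation $\ad_\xi|_\ff$ is unitary, and therefore kills $\fa$ and $E$.

\smallskip
\emph{The Levi factor.} The ideal $\fr\subset\ff$ is compatible with the root decomposition. The image $\pi(\fa)$ is a line complementary to $[\fb,\fb]$ in $\fb$. Thus $\fa$ acts on $[\fb,\fb]$ by a root $\beta$, and on $\g/\tilde\ff$ by $-\beta$. Moreover $\fr\cap\fa=\ker\beta$, and $\fr$ contains $\fs_\gamma$ for every root $\gamma\neq\beta$.

By the weights of $\fa$ on $\g$ we mean the real parts of its common eigenvalues. The action of $\fa$ on $\tilde\ff$ is semisimple, and $-\beta$ is not a weight of $\tilde\ff$. Hence the abelian algebra $\fa\oplus\R\xi$ acts semisimply on $\g$. By Theorem \ref{Mostow} it preserves a Levi factor, which we identify with $\fl$. By Lemma \ref{normalizer}, $\xi\in\fl$.

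Let $H\in\pi(\fa)\subset\fl$ be the element acting on $[\fb,\fb]$ by $2$. It lies in $\ff$ and commutes with $\fa$, so $H\in\fa$. Since $\ad_H$ has real eigenvalues, $\psi(H)=0$. Similarly $[\fb,\fb]$ lies in $\fs_\beta$ and is killed by $\psi(\fa)$.

\smallskip
\emph{The root $\beta$ is special.} The weights of $\fl$ are $0,\pm\beta$. So the weight spaces of $\fr$ along any string $\gamma+\Z\beta$ form an $\fl$-module. It follows that the weights of $\fr$, with multiplicities, are invariant under the reflection $\gamma\mapsto\gamma-\gamma(H)\beta$. As $-\beta$ and $-2\beta$ are not weights of $\fr$, neither are $\beta$ and $2\beta$. Therefore $\fs_\beta=[\fb,\fb]$ has dimension $2$, and $\beta$ is not of the form $\e_k$ or $\frac12\e_k$. Nor is it $\frac12(\e_l+\e_k)$, since then $\fs_\beta=[\fs_{(\e_l-\e_k)/2},E_k]\subset\fr$. So $\beta=\frac12(\e_l-\e_k)$ for some $k<l$.

The string of weights through $\e_k$ is $\{\e_k,\e_k+\beta,\e_l\}$, and the string through $\e_j$, $j\neq k,l$, is $\{\e_j\}$. Hence $\e_l(H)=2$, $\e_k(H)=-2$ and $\e_j(H)=0$. Thus $H=2(A_l-A_k)$ and the reflection is $\tau$. So $\beta$ is special of complex type and $\psi$ is adapted. By Proposition \ref{extension}, $\g$ is the Lie algebra $\fl\ltimes\fr_\psi$ of the model, with $\fs_\beta$ oriented by $I$.

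\smallskip
\emph{The Sasakian structure.} The elliptic element $\xi\in\fl$ commutes with $H$, so $\xi\in\R IH$. Then $\alpha([\xi,\g])=0$ gives $\alpha(F)=\alpha(IF)=0$. Let $\theta=\exp(-i\ad_E)$. The subalgebra $\fp'=\theta^{-1}\fp$ contains
$$
\theta^{-1}(\C\xi\oplus\fs^{0,1})=\C\xi\oplus\fs(0)_\C\oplus\fs(\tfrac12)^{0,1}
$$
with codimension one. In particular it contains $\fa$, so this hyperplane has an $\fa$-invariant complementary line in $\fp'$. Since $E\in\fr$, we have $\pi(\fp')=\pi(\fp)$, and the line is $\C F^+$ modulo $\tilde\ff_\C$. It has weight $-\beta$, so it is equal to $\C F^+$.

Thus $\fp$ is as in the model, and $\theta H^+\in[\fp,\fp]$. By \eqref{Hplus}, $\alpha(H)=0$ and $\alpha(IH)=2(c_l-c_k)$. The computation at the end of the proof of Proposition \ref{existence} now gives $c_l>c_k$.
\end{proof}

Propositions \ref{existence}, \ref{codim} and \ref{typeI}--\ref{typeV} prove the Main Theorem. We record a consequence.

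\begin{cor}\label{levicor}
The Levi factor of a Sasakian Lie algebra is $0$, $\su$, $\slR$ or $\slC$. The last one occurs exactly in the odd dimensions $\geq11$, and in dimension $11$ only for $(\R\oplus\mathfrak{so}(1,3))\ltimes\R^{1,3}$.
\end{cor}

\begin{proof}
In type V we have $\dim\g=\dim\fs+3$, and $\fs$ contains the $8$-dimensional span of $A_k$, $A_l$, $E_k$, $E_l$, $\fs_\beta$ and $J\fs_\beta$. If $\fs$ equals this span, then every adapted modification is zero, and $\g$ is the algebra of Example \ref{weyl}. That example also gives existence.
\end{proof}

\section{$7$-dimensional Sasakian Lie algebras}

We first recall the normal $j$-algebras of complex dimension at most $4$. The complex dimension of $\fs$ is
$$
r+\sum_{k<l}\dim\fs_{(\e_l-\e_k)/2}+\frac12\sum_k\dim\fs_{\e_k/2}.
$$
Join $k$ and $l$ when $\frac12(\e_l-\e_k)$ is a root. The connected components of this graph split $\fs$ as a direct product. If the graph is connected and $r\geq3$, the complex dimension is at least $5$. The same holds if it is connected, $r=2$ and $\frac12\e_1$ is a root, because $\frac12\e_2$ is then a root by case (a) of \eqref{norm}. So only the following factors occur, and by \S\ref{nja} they are determined by the multiplicities and the $c_k$:
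\begin{itemize}
\item $\fd_m=\R A\ltimes\fh_{2m-1}$, of rank one and complex dimension $m$, where $A$ acts on $\fh_{2m-1}=\C^{m-1}\oplus\R$ by $\frac12$ and $1$. Here $\fd_1=\aff$ and $\Der_u(\fd_m)=\mathfrak u(m-1)$.
\item $\ft_{d,m}$, of rank two and complex dimension $2+d+m$, with
$$
\dim\fs_{(\e_2-\e_1)/2}=d\geq1,\qquad\dim\fs_{\e_2/2}=2m,\qquad\fs_{\e_1/2}=0.
$$
\end{itemize}

\subsection{Trivial center}
In dimension $5$, types II, III and IV require $\fs=\fd_2$, $\fd_1$ and $\fd_1\times\fd_1$ respectively. They give the algebras $\g_0=\mathfrak u(1)\ltimes\fd_2$, $\su\times\aff$ and $\slR\times\aff$ of \cite{AFV}.

For dimension $7$, let $\fd_2^q=\R A\ltimes\fh_3$, where $A$ acts on $\C\oplus\R$ by $\frac12+iq$ and $1$. Let $\g_{p,q}=\Span\{X,A\}\ltimes\fh_5$, where $[X,A]=0$ and, on $\C^2\oplus\R$,
$$
\ad_X=\diag(i,ip,0),\qquad\ad_A=\diag(\tfrac12,\tfrac12+iq,1).
$$
Finally, let $\mathfrak{gl}(2,\R)$ act on $\fh_3=\R^2\oplus\Lambda^2\R^2$ in the natural way.

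\begin{theorem}\label{seventrivial}
A $7$-dimensional Lie algebra with trivial center admits a Sasakian structure if and only if it is isomorphic to one of the following, where $-1\leq p\leq1$ and $q\geq0$:
$$
\begin{array}{ll}
\aff\times\g_0, & \g_{p,q},\\[2pt]
\su\times\aff\times\aff, & \su\times\fd_2^q,\\[2pt]
\slR\times\aff\times\aff,\qquad & \slR\times\fd_2^q,\\[2pt]
\mathfrak{gl}(2,\R)\ltimes\fh_3. &
\end{array}
$$
These Lie algebras are pairwise non-isomorphic.
\end{theorem}

\begin{proof}
Type V does not occur. In types II and IV, $\fs$ is one of $\fd_1\times\fd_1\times\fd_1$, $\fd_1\times\fd_2$, $\fd_3$ and $\ft_{1,0}$. Their algebras of unitary derivations are $0$, $\mathfrak u(1)$, $\mathfrak u(2)$ and $0$.

In type II with $\fs=\fd_1\times\fd_2$ we have $\psi(\fa)\subset\R\delta$. Subtracting multiples of $\xi$ from the $A_k$ gives $\aff\times\g_0$. For $\fs=\fd_3$, diagonalize $\delta$ and $\psi(A)$. After ordering the coordinates, rescaling $\xi$ and subtracting a multiple of $\xi$ from $A$, we get $\g_{p,q}$ with $|p|\leq1$. Complex conjugation changes the sign of $q$, both here and in $\fd_2^q$.

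In type III, $\fs$ is $\fd_1\times\fd_1$ or $\fd_2$, and $\rho=0$ because $\Der_u(\fs)$ is abelian. This gives the second row. In type IV, the special root either belongs to a factor $\fd_1$, which gives the third row, or is the root $\e_1$ of $\ft_{1,0}$, which gives the last algebra.

The seven entries are distinguished by their Levi factors, their nilradicals and the action of the former on the latter. The parameter of $\fd_2^q$ is read off from the eigenvalues of $A$. For $\g_{p,q}$, consider the action on $\C^2$, the nilradical modulo its center. The traceless operators determine $|p|$. The quadratic form $v\mapsto[v,[X,v]]$ is definite if $p>0$ and indefinite if $p<0$. Finally, consider the operators $A+xX$ which have a real eigenvalue on $\C^2$. Their remaining eigenvalues are $\frac12\pm iy$, and $q$ is the least value of $|y|$.
\end{proof}

\subsection{Non-trivial center}
Let $\fe_d=\aff\ltimes(\R^2)^d$, where $\aff\subset\slR$ acts in the standard way on each copy of $\R^2$. As a K\"ahler Lie algebra, it is the quotient by $\R E_2$ of the centralizer of $E_2$ in $\ft_{d,0}$.

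\begin{theorem}\label{sevencenter}
The $7$-dimensional Sasakian Lie algebras with non-trivial center are the models of type {\rm I} with $\fk$ in the following table, the constants $c_k>0$ being arbitrary.
$$
\begin{array}{l|c||l|c}
\fk&\Der_u(\fk)&\fk&\Der_u(\fk)\\ \hline
\C^3&\mathfrak u(3)&\fe_2&\mathfrak{so}(2)\\
\fd_1\times\C^2&\mathfrak u(2)&\fd_1\times\fd_1\times\fd_1&0\\
\fd_1\times\fd_1\times\C&\mathfrak u(1)&\fd_1\times\fd_2&\mathfrak u(1)\\
\fd_2\times\C&\mathfrak u(1)\oplus\mathfrak u(1)&\fd_3&\mathfrak u(2)\\
\fe_1\times\C&\mathfrak u(1)&\ft_{1,0}&0\\
\fe_1\times\fd_1&0&&
\end{array}
$$
\end{theorem}

\begin{proof}
Write $\fk=\fs\ltimes V$ as in Theorem \ref{dorf}. Enlarge $V$ to the rank one normal $j$-algebra $\R A_0\oplus V\oplus\R E_0$, and let $\fs$ act trivially on $A_0$ and $E_0$. Since $\fs$ preserves $\sigma|_V$, we obtain a semidirect product $\hat\fs$. It is a normal $j$-algebra of complex dimension $4$, and $\fk$ is the centralizer of $E_0$ modulo $\R E_0$.

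The line $\R E_0$ is an ideal of $\hat\fs$. By \eqref{Jid} and \eqref{XJX}, it is spanned by the last vector $E_l$ of one of the factors of $\hat\fs$. Passing to $\fk$ replaces this factor by $\C^m$ if it is $\fd_{m+1}$, and by $\fe_d\times\C^m$ if it is $\ft_{d,m}$. This gives the eleven algebras. A unitary derivation preserves $V$, which is the largest abelian $J$-invariant ideal, and hence also $\fs$. It therefore kills $\fa$ and preserves its weight spaces, which gives the remaining entries.
\end{proof}

\section{Sasakian $\alpha$-Einstein Lie algebras}

A Sasakian structure is \emph{$\alpha$-Einstein}, or $\eta$-Einstein, if its Ricci tensor is a linear combination of $g$ and $\alpha\otimes\alpha$. For a Sasakian Lie algebra this means that the K\"ahler manifold $M$ of \S\ref{seclevi} is Einstein. By D'Atri \cite{DA}, a normal $j$-algebra is Einstein if and only if
\begin{equation}\label{KE}
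\frac1{c_k}\Big(1+\frac14\dim\fs_{\e_k/2}+\frac12\sum_{j\neq k}\dim\fs_{(\e_j+\e_k)/2}\Big)\quad\text{is independent of $k$.}
\end{equation}
The next theorem extends results of \cite{ACN}, which concern the cases $\dim{\rm Im}\,\ad_\xi\leq2$.

\begin{theorem}\label{einstein}
A Sasakian Lie algebra $\g$ is $\alpha$-Einstein if and only if one of the following holds:
\begin{enumerate}
\item $\g\cong\su$;
\item $\g$ is of type {\rm I} and $\fk$ is abelian;
\item $\g$ is of type {\rm II}, of type {\rm IV}, or of type {\rm I} with $\fk=\fs$ a normal $j$-algebra, and in each case $\fs$ satisfies \eqref{KE}.
\end{enumerate}
In particular, a Sasakian Lie algebra with trivial center and dimension at least $5$ admits an $\alpha$-Einstein structure if and only if it contains no copy of $\su$.
\end{theorem}

\begin{proof}
In types III and V, the fiber of $M\to D$ is $\C P^1$ and has trivial normal bundle. So the Ricci form of $M$ has positive integral over it. If $M$ is Einstein, it is then compact by Myers' theorem. Hence $D$ is a point and $\g=\fq\cong\su$. Conversely, for $\su$ the manifold $M$ is a round sphere.

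In types II and IV the subalgebra $\fs_\psi$ is complementary to $\R\xi$. So $M$ is locally isometric to the group of $\fs$, and \eqref{KE} applies.

In type I, $M$ is isometric to the group of $\fk$. The Ricci form of a K\"ahler Lie algebra is exact \cite{Ko}. So if the Einstein constant is non-zero, then $\fk$ is a normal $j$-algebra and \eqref{KE} applies again. If it is zero, then $M$ is homogeneous and Ricci-flat, and hence flat \cite{AK}. A completely solvable metric Lie algebra is flat exactly when it is abelian \cite[Theorem 1.5]{Mi}.

The last assertion follows because the $c_k$ can be chosen freely, by \S\ref{nja}.
\end{proof}

\begin{rem}
In dimension $5$, cases (2) and (3) include the algebras called $\g_3$, $\g_4$, $\g_5$ and $\g_7^\delta$ in \cite{AFV}. They should be added to the list of $\alpha$-Einstein algebras in the last theorem of that paper, as also follows from \cite[\S3]{ACN}.
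\end{rem}

A Sasakian Lie algebra is \emph{$\Phi$-symmetric} when $M$ is a Hermitian symmetric space. For $\dim{\rm Im}\,\ad_\xi=2$ this condition was studied in \cite{AN}. In general we have the following.

\begin{prop}
A model of type {\rm I} is $\Phi$-symmetric if and only if the group of $\fk$ is a symmetric space. A model of type {\rm II}, {\rm III} or {\rm IV} is $\Phi$-symmetric if and only if the group of $\fs$ is a symmetric space. A model of type {\rm V} is never $\Phi$-symmetric.
\end{prop}

\begin{proof}
For types I, II and IV, the manifold $M$ was identified in the previous proof. In type III, let $S$ be the simply connected group of $\fs_\psi$. Then $G=SU(2)\ltimes S$ acts on $M=\C P^1\times S$ preserving the product metric. This metric agrees with that of $M$ at the origin, and hence everywhere.

In type V, $M$ is homotopy equivalent to $\C P^1$. If it were Hermitian symmetric, its compact de Rham factor would be $\C P^1$, and $G$ would act transitively on this factor by isometries. Then $\g$ would have $\su$ as a quotient, which is impossible since its Levi factor is $\slC$.
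\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK} Alekseevsky D., Hasegawa K., Kamishima Y.: Homogeneous Sasaki and Vaisman manifolds of unimodular Lie groups, \emph{Nagoya Math. J.} {\bf 243} (2021), 83--96.

\bibitem{AK} Alekseevskii D. V., Kimel'fel'd B. N.: Structure of homogeneous Riemann spaces with zero Ricci curvature, \emph{Funct. Anal. Appl.} {\bf 9} (1975), 97--102.

\bibitem{ACN} Andrada A., Chiossi S. G., N\'u\~nez Sullca A. J.: $\eta$-Einstein Sasakian Lie algebras, arXiv:2504.16033.

\bibitem{AFV} Andrada A., Fino A., Vezzoni L.: A class of Sasakian $5$-manifolds, \emph{Transform. Groups} {\bf 14} (2009), 493--512; arXiv:0807.1800.

\bibitem{AN} Andrada A., N\'u\~nez Sullca A. J.: $\varphi$-symmetric Sasakian Lie algebras, arXiv:2611.14213.

\bibitem{CH} Cort\'es V., Hasegawa K.: Unimodular Sasaki and Vaisman Lie groups, arXiv:2004.02112.

\bibitem{DA} D'Atri J. E.: Holomorphic sectional curvatures of bounded homogeneous domains and related questions, \emph{Trans. Amer. Math. Soc.} {\bf 256} (1979), 405--413.

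\bibitem{Do} Dorfmeister J.: Homogeneous K\"ahler manifolds admitting a transitive solvable group of automorphisms, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 18} (1985), 143--180.

\bibitem{DN} Dorfmeister J., Nakajima K.: The fundamental conjecture for homogeneous K\"ahler manifolds, \emph{Acta Math.} {\bf 161} (1988), 23--70.

\bibitem{Ka} Kaneyuki S.: On the automorphism groups of homogeneous bounded domains, \emph{J. Fac. Sci. Univ. Tokyo Sect. I} {\bf 14} (1967), 89--130.

\bibitem{Ko} Koszul J.-L.: Sur la forme hermitienne canonique des espaces homog\`enes complexes, \emph{Canad. J. Math.} {\bf 7} (1955), 562--576.

\bibitem{Mi} Milnor J.: Curvatures of left invariant metrics on Lie groups, \emph{Adv. Math.} {\bf 21} (1976), 293--329.

\bibitem{Mo} Mostow G. D.: Fully reducible subgroups of algebraic groups, \emph{Amer. J. Math.} {\bf 78} (1956), 200--221.

\bibitem{Perrone} Perrone D.: Homogeneous contact Riemannian three-manifolds, \emph{Illinois J. Math.} {\bf 42} (1998), 243--256.

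\bibitem{PS} Piatetski-Shapiro I. I.: \emph{Automorphic Functions and the Geometry of Classical Domains}, Gordon and Breach, New York, 1969.

\bibitem{Vi} Vinberg E. B.: The structure of the group of automorphisms of a homogeneous convex cone, \emph{Trans. Moscow Math. Soc.} {\bf 13} (1965), 63--93.

\bibitem{VG} Vinberg E. B., Gindikin S. G.: Kaehlerian manifolds admitting a transitive solvable automorphism group, \emph{Math. USSR-Sb.} {\bf 3} (1967), 333--351.

\end{thebibliography}
\end{document}
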